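\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\rr}{\mathbf r}
\newcommand{\dd}{\mathbf d}
\newcommand{\uu}{\mathbf u}
\newcommand{\x}{\mathbf x}

\begin{document}
\title{The Isostatic Theorem by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Connelly, Gortler, Solomonides and Yampolskaya that $n$ disks with generic radius ratios, jammed in a generic flat torus, have exactly $2n-1$ contacts and a single equilibrium stress up to scale. A linear dependence among the linearized contact equations lifts to a periodic piecewise linear function with the mean value property at every vertex, and such a function must be constant.
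\end{abstract}

\section{Introduction}\label{section:introduction}

A jammed assembly of frictionless grains carries a system of contact forces that balance at every grain. When the sizes of the grains are unrelated to one another, one expects the assembly to be \emph{isostatic}: it has no more contacts than jamming requires, and its geometry determines the forces up to a common factor. See, for example, Roux \cite{Roux}. Connelly, Gortler, Solomonides and Yampolskaya \cite{CGSY} proved this for disks in a flat torus, when the radius ratios and the lattice are generic. Their proof finds the dimension of the space of jammed packings by a perturbation argument. It then completes the contact graph to a triangulation and applies Guo's local rigidity theorem for inversive distance packings \cite{Guo}.

Connelly, Gortler and Theran \cite{CGT} later gave a simpler proof of a finite variant, in which the container is bounded by three disks. They show that the linearized contact equations are independent, using Cauchy's count of sign changes, and finish with the implicit function theorem and a semi-algebraic version of Sard's theorem. Their sign count uses the Euler characteristic of the sphere, and it gives no contradiction on a torus.

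Here we prove the full theorem for the torus. We take from \cite{CGT} the plan of showing that the linearized equations are independent, but we let the lattice vary along with the centers and radii. A dependence is then a stress that satisfies three conditions, one for each kind of variable. The condition from the centers says that the stress lifts to a piecewise linear function, as in Maxwell \cite{Maxwell}. The condition from the lattice says that this function can be taken to be periodic, as in Borcea and Streinu \cite{BS}. Our observation is that the condition from the radii is a mean value property, so that the function is constant. We then use the generic hypothesis by applying derivations to the contact equations.

No triangulation, sign count, perturbation of packings or semi-algebraic geometry is needed. The only result that we quote is the textbook fact that derivations extend in characteristic zero.

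\section{Packings and coordinates}\label{section:coordinates}

Let $\T^2=\R^2/\Lambda$, where the lattice $\Lambda$ has basis $\lambda_1=(a,0)$, $\lambda_2=(b,c)$ with $a,c>0$. A \emph{packing} $\PP$ of $n$ disks in $\T^2$ is a family of disks in the plane with disjoint interiors, having radius $r_i$ at each center in $\p_i+\Lambda$, for $i=1,\dots,n$. Its \emph{graph} $G$ is drawn in the plane by joining the centers of touching disks with segments. Each edge consists of two radii, so edges meet only at common endpoints. After translating $\PP$, we may assume that the origin is not on $G$, and choose the representatives $\p_i$ in the interior of the parallelogram spanned by $\lambda_1$ and $\lambda_2$.

Up to translation by $\Lambda$, an oriented edge $e$ runs from some $\p_i$ to some $\p_j+z_1(e)\lambda_1+z_2(e)\lambda_2$, where $z_1(e),z_2(e)$ are integers. Its vector and its length are
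\begin{equation}\label{eqn:contact}
\dd_e=\p_j-\p_i+z_1(e)\lambda_1+z_2(e)\lambda_2,\qquad \ell_e=|\dd_e|=r_i+r_j.
\end{equation}
A \emph{contact} is an unoriented edge modulo $\Lambda$, and $k$ denotes the number of contacts. A sum $\sum_e$ runs over the contacts, each oriented arbitrarily. We write $E_i$ for the set of oriented edges of $G$ that start at the point $\p_i$. Thus a contact of a disk with its own translate appears twice in $E_i$.

\section{Jamming and stresses}\label{section:jammed}

A packing is \emph{collectively jammed} if its only continuous motions through packings, with the radii and lattice fixed, are translations. As is implicit in \cite{CGSY}, a single disk that touches nothing is not counted as jammed, so $k\ge1$. A \emph{stress} $\omega$ assigns a real number $\omega_e$ to each contact. It is an \emph{equilibrium stress} if
\begin{equation}\label{eqn:centers}
\sum_{e\in E_i}\omega_e\dd_e=0\qquad(i=1,\dots,n).
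\end{equation}
A collectively jammed packing is \emph{isostatic} if its space of equilibrium stresses is one-dimensional. The following count is standard, and its idea goes back to Danzer; see \cite{Connelly}.

\begin{proposition}\label{prop:count}
If $\PP$ is collectively jammed, then $k\ge 2n-1$, and the space of equilibrium stresses has dimension $k-(2n-2)$.
\end{proposition}

\begin{proof}
Define $R:\R^{2n}\to\R^k$ by $(R\p')_e=\dd_e\cdot(\p'_j-\p'_i)$. Suppose that no entry of $R\p'$ is negative. Then $|\dd_e+s(\p'_j-\p'_i)|^2\ge\ell_e^2$ for all $s\ge0$. The gaps between disks that do not touch have a positive lower bound, so the centers $\p_i+s\p'_i$ give a packing for small $s\ge 0$. Since $\PP$ is jammed, the $\p'_i$ are all equal, and so $R\p'=0$.

It follows that the kernel of $R$ has dimension $2$ and that $R$ is not onto. Hence $k>\operatorname{rank}R=2n-2$. The equilibrium stresses form the orthogonal complement of the image of $R$.
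\end{proof}

\section{Lifting a stress}\label{section:lifting}

In this section and the next two, $\PP$ need not be jammed. Let $J$ be the counterclockwise rotation by $\pi/2$, and call the components of $\R^2\setminus G$ \emph{faces}. A \emph{lifting} of a stress $\omega$ is a continuous function $h:\R^2\to\R$, affine on each face, whose gradient changes by $\omega_eJ\dd_e$ when an edge $e$ is crossed from its right to its left. This rule does not depend on the orientation of $e$.

The next statement is the periodic form of Maxwell's construction, due to Borcea and Streinu \cite{BS}. We include a proof, which assumes nothing about the shape of the faces.

\begin{proposition}\label{prop:lifting}
An equilibrium stress $\omega$ has a $\Lambda$-periodic lifting if
\begin{equation}\label{eqn:lattice}
\sum_e\omega_ez_1(e)\dd_e=\sum_e\omega_ez_2(e)\dd_e=0.
\end{equation}
\end{proposition}

\begin{proof}
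For an oriented edge $e$, put $A_e(\x)=\omega_eJ\dd_e\cdot(\x-\q)$, where $\q$ is any point of $e$. This affine function vanishes on $e$ and changes sign when $e$ is reversed. Given a face, take a path to it from the origin that avoids the vertices and crosses edges transversally. On that face let $h$ be the sum of the $A_e$ over all the crossings, with each $e$ oriented so that it is crossed from right to left. A small loop around a vertex contributes zero, as we see from (\ref{eqn:centers}) by taking $\q$ to be that vertex. Since the plane is simply connected, the sum does not depend on the path. So $h$ is a lifting.

Following a path from $0$ to $\lambda_m$ by the translate of a path from $0$ to $\x$ gives
\[
\nabla h(\x+\lambda_m)=\nabla h(\lambda_m)+\nabla h(\x)\qquad(\x\notin G,\ m=1,2).
\]
An edge $e$ crosses $|z_2(e)|$ of the horizontal lines through the lattice points. Therefore the segment from $0$ to $\lambda_1$ crosses $|z_2(e)|$ translates of $e$, from left to right if $z_2(e)>0$ and from right to left if $z_2(e)<0$. This count, and the corresponding one for $\lambda_2$, give
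\[
\nabla h(\lambda_1)=-J\sum_e\omega_ez_2(e)\dd_e=0,\qquad
\nabla h(\lambda_2)=J\sum_e\omega_ez_1(e)\dd_e=0.
\]
So $h(\x+\lambda_m)-h(\x)$ is constant for $m=1,2$. Subtracting a linear function from $h$ makes both constants zero.
\end{proof}

We now come to the main step.

\begin{proposition}\label{prop:maximum}
Suppose that a stress $\omega$ satisfies (\ref{eqn:centers}), (\ref{eqn:lattice}) and
\begin{equation}\label{eqn:radii}
\sum_{e\in E_i}\omega_e\ell_e=0\qquad(i=1,\dots,n).
\end{equation}
Then $\omega=0$.
\end{proposition}

\begin{proof}
Let $h$ be a periodic lifting. For $\uu=(\cos\theta,\sin\theta)$ and small $\rho>0$, we can write
\[
h(\p_i+\rho\uu)=h(\p_i)+\rho f_i(\theta)
\]
with $f_i$ continuous. Between the edges at $\p_i$ we have $f_i=\nabla h\cdot\uu$, so $f_i'=\nabla h\cdot J\uu$ and $f_i''=-f_i$. As $\theta$ increases past an edge $e\in E_i$, the derivative $f_i'$ jumps by $\omega_eJ\dd_e\cdot J\uu=\omega_e\ell_e$. The total change of $f_i'$ around the circle is zero, and hence
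\begin{equation}\label{eqn:mean}
\int_0^{2\pi}f_i(\theta)\,d\theta=\sum_{e\in E_i}\omega_e\ell_e=0.
\end{equation}
In other words, $h(\p_i)$ is the mean value of $h$ on small circles about $\p_i$.

Suppose that $\omega\ne0$. Then $h$ is periodic and not constant, so the set where it attains its maximum has a boundary point. The function $h$ cannot be affine near that point, which therefore lies on an edge $e$ with $\omega_e\ne0$. Since $h$ is affine along $e$, the maximum is also attained at an endpoint of $e$. By periodicity we may take this endpoint to be some $\p_i$. Then $f_i\le0$, and (\ref{eqn:mean}) forces $f_i\equiv0$. But $f_i'$ has the jump $\omega_e\ell_e\ne0$, a contradiction.
\end{proof}

\section{A dimension calculation}\label{section:dimension}

We linearize the equations $|\dd_e|^2=(r_i+r_j)^2$ in the centers, the radii and both lattice vectors. Let $V$ be the space of all $(\p',\rr',\lambda'_1,\lambda'_2)\in\R^{3n+4}$ such that, for each contact $e$,
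\begin{equation}\label{eqn:linear}
\dd_e\cdot\bigl(\p'_j-\p'_i+z_1(e)\lambda'_1+z_2(e)\lambda'_2\bigr)-\ell_e(r'_i+r'_j)=0.
\end{equation}

\begin{corollary}\label{cor:dimension}
For every packing, $\dim V=3n+4-k$.
\end{corollary}

\begin{proof}
Consider a linear dependence, with coefficients $\omega_e$, among the $k$ equations (\ref{eqn:linear}). Collecting the terms in $\p'_i$, in $\lambda'_m$ and in $r'_i$ gives (\ref{eqn:centers}), (\ref{eqn:lattice}) and (\ref{eqn:radii}), respectively. By Proposition \ref{prop:maximum}, $\omega=0$.
\end{proof}

\section{Generic parameters}\label{section:generic}

The radius ratios and the shape of the torus are described by the $n+1$ numbers
\begin{equation}\label{eqn:parameters}
r_2/r_1,\ \dots,\ r_n/r_1,\quad b/a,\quad c/a.
\end{equation}
We say that the radius ratios and lattice are \emph{generic} if these numbers are algebraically independent over $\Q$. In \cite{CGSY} the lattice is normalized by $ac=1$, leaving the parameters $a,b$. That gives the same condition, because $\Q(a,b)$ is an algebraic extension of $\Q(b/a,1/a^2)$. The condition also holds whenever $a,b,c$ and the ratios are algebraically independent.

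A \emph{derivation} of a field $K\subset\R$ is an additive map $D:K\to\R$ such that $D(xy)=xDy+yDx$. It necessarily vanishes on $\Q$. We use the following standard fact \cite[Chapter VIII, \S5]{Lang}. If $K$ is finitely generated and $x_1,\dots,x_t\in K$ are algebraically independent over $\Q$, then $K$ has derivations $D_1,\dots,D_t$ with $D_\mu x_\nu=\delta_{\mu\nu}$. (Complete the $x_\mu$ to a transcendence basis, take partial derivatives, and extend them to algebraic elements by implicit differentiation.)

\begin{proposition}\label{prop:generic}
If $t$ of the numbers (\ref{eqn:parameters}) are algebraically independent over $\Q$, then $\dim V\ge t+4$.
\end{proposition}

\begin{proof}
Call these numbers $x_1,\dots,x_t$. Scale the packing and lattice together so that $\lambda_1=(1,0)$, which does not change (\ref{eqn:parameters}). Let $K$ be generated by $b$, $c$, the radii and the coordinates of the $\p_i$, and take $D_1,\dots,D_t$ as above. Applying $D_\mu$ to $|\dd_e|^2=(r_i+r_j)^2$ shows that
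\[
(D_\mu\p,\ D_\mu\rr,\ 0,\ D_\mu\lambda_2)\in V,
\]
where $D_\mu$ acts on each coordinate. The space $V$ also contains two independent translations of the centers, the rotation $(J\p,0,J\lambda_1,J\lambda_2)$, and the dilation $(\p,\rr,\lambda_1,\lambda_2)$.

Suppose that a linear combination of these $t+4$ vectors is zero. Its $\lambda'_1$ component shows that the rotation and the dilation have coefficient zero. If $\alpha_1,\dots,\alpha_t$ are the coefficients of the first $t$ vectors, the $\rr'$ and $\lambda'_2$ components then show that the derivation $D=\sum_\mu\alpha_\mu D_\mu$ vanishes on $b$, $c$ and the radii. So $\alpha_\mu=Dx_\mu=0$ for every $\mu$. Only the translations remain, and they are independent.
\end{proof}

\section{The isostatic theorem}\label{section:main}

\begin{theorem}[Connelly, Gortler, Solomonides and Yampolskaya]\label{theorem:isostatic}
Let $\PP$ be a collectively jammed packing of $n$ disks in $\T^2=\R^2/\Lambda$, with generic radius ratios and lattice. Then $\PP$ has exactly $2n-1$ contacts and is isostatic.
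\end{theorem}

\begin{proof}
Corollary \ref{cor:dimension} and Proposition \ref{prop:generic}, with $t=n+1$, give
\[
3n+4-k=\dim V\ge n+5,
\]
so $k\le2n-1$. By Proposition \ref{prop:count}, $k=2n-1$ and the space of equilibrium stresses is one-dimensional.
\end{proof}

The upper bound on $k$ did not use jamming, and the same comparison applies for every $t$.

\begin{corollary}\label{cor:partial}
If $t$ of the numbers (\ref{eqn:parameters}) are algebraically independent over $\Q$, then the packing, jammed or not, has at most $3n-t$ contacts.
\end{corollary}

For example, generic radius ratios allow at most $2n+1$ contacts in any torus. One further independent lattice parameter lowers the bound to $2n$, as stated for jammed packings in \cite{CGSY}.

\section{Remarks and related work}\label{section:remarks}

The proof joins two lines of earlier work. The first concerns stresses that satisfy (\ref{eqn:centers}) and (\ref{eqn:radii}). These are the \emph{edge-length equilibrium stresses} of \cite{CGT}, where it is shown that a finite framework embedded in the plane has none except zero. As noted there, Bowers, Bowers and Pratt \cite{BBP} found a similar result independently, and these stresses are related to the discrete quadratic differentials of Lam \cite{Lam}.

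The second concerns liftings. Stresses that satisfy (\ref{eqn:centers}) and (\ref{eqn:lattice}) are the \emph{periodic stresses} of \cite{BS}. Ruling out a stress by examining the maximum of its lifting is a known device, used for example by Connelly, Demaine and Rote \cite{CDR} for the carpenter's rule problem.

The link between the two is (\ref{eqn:mean}). Its first equality is a signed version of Cauchy's formula for the perimeter of a convex polygon as the integral of its support function. We do not know of an earlier use of it as a mean value property for the stresses of a packing.

We end with two comments on the scope of the argument.

\begin{enumerate}
\item Condition (\ref{eqn:lattice}) cannot be dropped from Proposition \ref{prop:maximum}. In the square grid packing of equal disks, the stress equal to $1$ on horizontal edges and $-1$ on vertical edges satisfies (\ref{eqn:centers}) and (\ref{eqn:radii}). So the vanishing result of \cite{CGT} is false on a fixed torus, and this is why we let the lattice vary.

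\item Propositions \ref{prop:count} and \ref{prop:generic} have direct analogues for balls in any dimension. The essential use of the plane is in the lifting, where edges separate their neighborhoods, and we make no claim about isostaticity in higher dimensions.
\end{enumerate}

\end{document}
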